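\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}_V}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[Optimal shapes in thermal insulation]{Existence and regularity of optimal shapes in the thermal insulation problem with a heat source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of choosing a conducting body of given volume, together with a thin insulating layer of given mass, so as to make the best use of a heat source. In every dimension, and for every nonnegative continuous source vanishing at infinity, we prove that an optimal shape exists and is a bounded open set with rectifiable boundary of finite measure. This answers a question of Bucur, Buttazzo and Nitsch. We also show that almost all of the insulating material lies on $C^{1,1/4}$ hypersurfaces. No container and no a priori geometric bound are imposed. The main new point is a regularity theory that does not require the temperature to be bounded away from zero.
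\end{abstract}

\maketitle

\section{Introduction}

We study a thermal insulation problem with two unknowns, the shape of a conducting body and the distribution of insulating material over its boundary. Let $\Omega\subset\R^n$, $n\ge2$, be the body and $f\ge0$ a heat source. Cover $\partial\Omega$ with a layer of conductivity $\epsilon$ and thickness $\epsilon h$, where $h\ge 0$ and $\int_{\partial\Omega}h=m>0$, and keep the outside at temperature zero. By Brezis-Caffarelli-Friedman \cite{BCF} and Acerbi-Buttazzo \cite{AB}, in the limit $\epsilon\to0$ the stationary temperature $u$ minimizes
\[
\frac12\int_\Omega|\nabla u|^2+\frac12\int_{\partial\Omega}\frac{u^2}{h}-\int_\Omega fu .
\]
The minimum equals $-\frac12\int_\Omega fu$, so lowering it means raising the weighted average of the temperature. For given $u$ the best distribution is $h=m|u|/\int_{\partial\Omega}|u|$, see \cite{Bu,BBN}. This leads to the shape functional
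\begin{equation}\label{Em}
E_m(\Omega):=\inf_{w\in H^1(\Omega)\cap L^\infty(\Omega)}\Big\{\frac12\int_\Omega|\nabla w|^2+\frac1{2m}\Big(\int_{\partial\Omega}|w|\Big)^2-\int_\Omega fw\Big\}.
\end{equation}
The \emph{energy problem} is to minimize $E_m(\cdot)$ among bodies of volume $V$.

Whether this problem has a solution is the first item in the list of open problems of Bucur-Buttazzo-Nitsch \cite{BBN1}. The question is raised again by Du-Li-Wang \cite[Problem 1.1]{DLW} and by Huang-Li-Li \cite{HLL}, who point to the absence of a perimeter bound as the obstruction. For $f\equiv1$ the ball is optimal, by Della Pietra-Nitsch-Scala-Trombetti \cite{PNST}. For radial $f$ the ball can be unstable \cite{HLL}, so in general there is no explicit candidate. Minimizers were obtained in \cite{DLW} among $M$-uniform domains that lie in a fixed ball and satisfy a fixed perimeter bound. A relaxed problem in $SBV$ was solved inside a bounded container in \cite{BBN,DLW}, and it was left open whether its solutions come from actual domains.

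We remove these restrictions. Let $\OO$ be the class of bounded open sets $\Omega$ with $|\Omega|=V$ and $\HH(\partial\Omega)<\infty$. For such a set we extend $w$ by zero and read the boundary integral in \eqref{Em} as $\int_{\partial\Omega}(|w^+|+|w^-|)\,d\HH$, where $w^\pm$ are the upper and lower approximate limits. Thus both faces of a crack have to be insulated. For Lipschitz sets \eqref{Em} is the usual functional. We assume that
\begin{equation}\label{hyp}
f\in C(\R^n),\qquad f\ge0,\qquad f\not\equiv0,\qquad \lim_{|x|\to\infty}f(x)=0 .
\end{equation}

\begin{theorem}\label{existence}
Let $n\ge2$, $m>0$, $V>0$, and let $f$ satisfy \eqref{hyp}. Then $E_m(\cdot)$ has a minimizer $\Omega$ in $\OO$. The boundary of $\Omega$ is countably $\HH$-rectifiable, the infimum in \eqref{Em} is attained, and
\[
E_m(\Omega)=\inf\{E_m(\Omega'):\ \Omega'\text{ is a bounded Lipschitz open set},\ |\Omega'|=V\}.
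\]
\end{theorem}

Some condition at infinity is needed, see Remark \ref{decay}. Theorem \ref{existence} comes from a regularity theorem for the relaxed problem of \cite{BBN}. For nonnegative $v\in SBV(\R^n)$ with jump set $J_v$, put
\[
S(v):=\int_{J_v}(v^++v^-)\,d\HH,\qquad \F(v):=\frac12\int|\nabla v|^2+\frac{S(v)^2}{2m}-\int fv,
\]
and let $\A$ be the set of such $v$ with $\nabla v\in L^2$, $S(v)<\infty$ and $|\{v>0\}|\le V$.

\begin{theorem}\label{regularity}
Under the same assumptions, $\F$ has a minimizer in $\A$. For every minimizer $u$ we have $c:=S(u)/m>0$, and there is a bounded open set $\Omega_u$ with the following properties.
\begin{itemize}
\item[(1)] $u\in H^1(\Omega_u)\cap L^\infty$, $u>0$ and $-\Delta u=f$ in $\Omega_u$, and $u=0$ a.e. outside $\Omega_u$.
\item[(2)] $\partial\Omega_u$ is countably $\HH$-rectifiable and has finite $\HH$ measure, and $u^\pm=0$ at $\HH$-a.e. point of $\partial\Omega_u\setminus J_u$. There are $\epsilon,\bar r>0$ such that
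\[
\HH(\partial\Omega_u\cap B_r(x))\ge\epsilon r^{n-1}\qquad\text{for all }x\in\partial\Omega_u,\ r\le\bar r.
\]
\item[(3)] For $\HH$-a.e. $x\in J_u$, consider either side of $J_u$ on which the trace of $u$ at $x$ is positive. Then a $C^{1,1/4}$ hypersurface $\Sigma\subset\partial\Omega_u$ through $x$ divides a small ball around $x$ into two parts, and the part $U$ on that side satisfies
\[
U\subset\Omega_u,\qquad u\in C^{1,1/4}(\overline U),\qquad u>0\ \text{ and }\ \partial_\nu u=-c\ \text{ on }\Sigma .
\]
\item[(4)] If $f$ is locally H\"older continuous, then for some $\alpha>0$ the uninsulated boundary $\partial\Omega_u\setminus\overline{J_u}$ is locally a $C^{1,\alpha}$ hypersurface, outside a relatively closed set of Hausdorff dimension at most $n-5$.
\end{itemize}
\end{theorem}

The optimal thickness on each face is $h=u/c$. So (3) says that almost all of the material lies on regular hypersurfaces, where its thickness is of class $C^{1,1/4}$. We do not claim regularity at the points of $\overline{J_u}\setminus J_u$, where insulated and uninsulated parts may meet, nor on a side of $J_u$ where the trace is zero.

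For the Robin boundary term $\int_{\partial\Omega}u^2$, results of this kind are due to Bucur-Luckhaus \cite{BL}, Bucur-Giacomini \cite{BG}, Caffarelli-Kriventsov \cite{CK} and Kriventsov \cite{Kr}. There one first proves that $u\ge\delta>0$ on $\{u>0\}$, and this brings the problem close to the Mumford-Shah functional. No such bound is available here. Even on a fixed body, the optimal layer may leave part of the boundary uncovered \cite{BBN,HLL2}. Moreover, since the boundary term is linear in the trace, the Dirichlet, surface and volume terms all scale alike under $u\mapsto u(r\,\cdot)/r$. In a ball of radius $r$ the problem resembles a minimal surface problem where $u\gg r$, and the one-phase problem of Alt-Caffarelli \cite{AC} where $u\approx r$. Finally, the Lagrange multiplier of the volume constraint may vanish.

Our proof rests on three observations. Removing a piece of the body, a comparison familiar from \cite{BL,CK}, gives trace and Sobolev inequalities on $\{a/2\le u\le 2a\}$ whose constants do not depend on $a$. Next, one face of the jump set can be replaced by an area minimizer at negligible cost, whatever lies on the other side. Together these give an $\epsilon$-regularity theorem for a single face. Third, a nonlinear gluing formula removes jumps without lifting the small ones, and this gives nondegeneracy when the multiplier is zero. The compactness scheme behind the density bound goes back to De Giorgi-Carriero-Leaci \cite{DCL}. The passage from H\"older continuity to almost minimality of the perimeter is also used in \cite{GLV}.

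Last, we use the relaxed class to examine the question of \cite{HLL} on the optimality of the ball. For radial $f$ let $g(r):=\int_{B_r}f\big/P(B_r)$, where $B_r$ is centered at the origin.

\begin{theorem}\label{radial}
Let $f\ge0$ be continuous, radial and nonincreasing, and let $|B_R|=V$. If $g(r)\le g(R)$ for all $r<R$, then $B_R$ minimizes $E_m(\cdot)$ in $\OO$ for every $m>0$. Otherwise no ball is a minimizer when $m$ is large.
\end{theorem}

The first assertion is an adaptation of the level set argument of \cite{PNST}. Global optimality for radially decreasing sources, including thin insulation, has also been studied by Li-Yang \cite{LY}, and we do not claim that assertion as new. Combined with Theorem \ref{existence}, the second assertion gives optimal shapes that are not balls.

The plan is the following. In section 2 we solve the relaxed problem and compute first variations. Section 3 contains the cutting inequality and its consequences, and section 4 the $\epsilon$-regularity theorem. In section 5 we prove nondegeneracy and the density estimate. Theorems \ref{existence} and \ref{regularity} are proved in section 6, and Theorem \ref{radial} in section 7.

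\section{The relaxed problem and first variations}

We use the notation and the calculus of $BV$ functions from \cite{AFP}. Surface integrals are taken with respect to $\HH$, and bounds and oscillations of functions are meant almost everywhere. We write $S(v,W)=\int_{J_v\cap W}(v^++v^-)$, so that $|D^jv|(W)\le S(v,W)$, and $t_\pm=\max(\pm t,0)$. A \emph{cut-off between $B_s$ and $B_t$} is a function $\psi\in C_c^\infty(B_t;[0,1])$ with $\psi=1$ near $\overline{B_s}$ and $|\nabla\psi|\le2/(t-s)$. We often use the elementary fact that
\begin{equation}\label{iter}
0\le y_{j+1}\le Lb^jy_j^{1+\beta}\ \text{ and }\ y_0\le L^{-1/\beta}b^{-1/\beta^2}\quad\Longrightarrow\quad y_j\to0\qquad(L,\beta>0,\ b>1).
\end{equation}

The existence part of the next proposition is the argument indicated in \cite[Section 4]{BBN}.

\begin{proposition}\label{relaxed}
$\F$ has a minimizer in $\A$. Every minimizer $u$ is bounded and satisfies $S(u)>0$.
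\end{proposition}

\begin{proof}
For $v\in\A$ we have $|Dv|(\R^n)\le V^{1/2}\|\nabla v\|_2+S(v)$ and $\|v\|_1\le C|Dv|(\R^n)$. Hence along a minimizing sequence $\|\nabla u_k\|_2$, $S(u_k)$ and $\|u_k\|_{BV}$ are bounded. A subsequence converges in $L^1_{loc}$ to some $u\in BV(\R^n)$ with $u\ge0$ and $|\{u>0\}|\le V$, and $\int fu_k\to\int fu$ by \eqref{hyp}.

Let $T(s)=\min\{(s-\epsilon)_+,1/\epsilon\}$. Then $S(Tu_k)\le S(u_k)$ and $\HH(J_{Tu_k})\le S(u_k)/\epsilon$. By Ambrosio's theorems \cite[Theorems 4.7, 4.8]{AFP}, $Tu\in SBV$ and $\|\nabla Tu\|_2\le\liminf\|\nabla u_k\|_2$. For distinct $a,b\ge0$, the number $a+b$ is the supremum of $\gamma(a)-\gamma(b)$ over continuous $\gamma$ with $|\gamma(s)|\le s$. So the integrand of $S$ is jointly convex, and $S(Tu)\le\liminf S(u_k)$ by \cite[Theorem 5.22]{AFP}. Letting $\epsilon\to0$, we see that $u\in\A$ is a minimizer.

Now let $u$ be any minimizer. Small multiples of a smooth bump show that $\F(u)<0$, so $\beta:=\int_{\{u>0\}}f>0$. Suppose that $S(u)=0$. The variations $u+\tau\min(u,t)$ give
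\[
\int_{\{u<t\}}|\nabla u|^2=\int f\min(u,t)=\beta t+o(t)\qquad(t\to0).
\]
By the coarea formula and H\"older's inequality, $\int_0^tP(\{u>s\})\,ds\le Ct^{1/2}|\{0<u<t\}|^{1/2}=o(t^{1/2})$. So there are levels $s\to0$ with $S(u1_{\{u>s\}})=sP(\{u>s\})=o(s^{1/2})$. For them $\F(u1_{\{u>s\}})-\F(u)=-\beta s/2+o(s)<0$, a contradiction. Hence $c=S(u)/m>0$.

Finally let $w=(u-t)_+$ and $\mu(t)=|\{u>t\}|$. Since $S(\min(u,t))+S(w)\le S(u)$, comparison with $\min(u,t)$ gives $\frac12\int|\nabla w|^2+\frac c2S(w)\le\int fw$. Therefore $y(t):=\int w$ satisfies
\[
y\le C\mu^{1/n}|Dw|(\R^n)\le C\mu^{1/n}(y+\mu).
\]
For large $t$ this gives $y\le C(-y')^{1+1/n}$, so $y$ vanishes for some finite $t$.
\end{proof}

From here to the end of section 6 we fix a minimizer $u$, and we put
\[
J=J_u,\qquad A=\{u>0\},\qquad c=S(u)/m .
\]
Constants may depend on $n,m,V,f,u$, but never on the ball under consideration. All balls have radius at most a constant $r_0\le1$, which will be decreased finitely many times. A \emph{competitor in $B_r$} is a nonnegative $v\in SBV(\R^n)$ with $\nabla v\in L^2$, $S(v)<\infty$ and $v=u$ a.e. outside $B_r$. Its volume is not restricted. We set $\delta_S=S(v)-S(u)$ and $\delta_V=|\{v>0\}|-|A|$. We first remove the volume constraint by the usual device of a distant deformation.

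\begin{lemma}\label{penal}
There are constants $\Lambda\ge0$, $C_0>0$ and a nondecreasing function $\omega(r)\ge r$ with $\omega(0^+)=0$, such that every competitor $v$ in $B_r$ satisfies
\begin{equation}\label{M}
\frac12\int\big(|\nabla u|^2-|\nabla v|^2\big)\le c\,\delta_S+C_0\delta_S^2+\Lambda\delta_V+\omega(r)|\delta_V|+\int f(u-v).
\end{equation}
Moreover, if $\delta_S\le s_1-s_2$ with $s_1,s_2\ge0$, then
\begin{equation}\label{Q}
\frac12\int\big(|\nabla u|^2-|\nabla v|^2\big)+\frac c2s_2+\frac\Lambda2(\delta_V)_-\le2cs_1+(\Lambda+\omega(r))(\delta_V)_++\int f(u-v)_+ .
\end{equation}
If $f$ is locally H\"older continuous, we may take $\omega(r)=Cr^\gamma$ for some $\gamma\in(0,1]$.
\end{lemma}

\begin{proof}
Let $F_t$ be the flow of $\xi\in C_c^\infty(\R^n;\R^n)$ and $u_t=u\circ F_t^{-1}$. By change of variables, $\int|\nabla u_t|^2$, $S(u_t)$ and $|F_t(A)|$ are smooth in $t$. The derivative $\frac{d}{dt}\int fu_t=-\int f\xi\cdot dDu_t$ is continuous in $t$, and H\"older continuous if $f$ is. At $t=0$ all these derivatives are linear in $\xi$. If $\int_A\dv\xi<0$, then $u_t\in\A$ for small $t>0$, so $\frac d{dt}\big|_{t=0}\F(u_t)\ge0$. Hence there is $\Lambda\ge0$ with
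\[
\frac{d}{dt}\Big|_{t=0}\F(u_t)=-\Lambda\int_A\dv\xi\qquad\text{for all }\xi .
\]
Since $0<|A|<\infty$ and $n\ge2$, the support of the distribution $D1_A$ has at least two points. So there are two fields with disjoint supports and $\int_A\dv\xi=1$. For small $r_0$, the ball $\overline{B_r}$ misses the support of one of them. Using that field, choose $t$ with $|F_t(A)|=|A|-\delta_V$. Then $t=-\delta_V+O(\delta_V^2)$ and $v+u_t-u\in\A$, so
\[
0\le\big[\F(v)-\F(u)\big]+\big[\F(u_t)-\F(u)\big]+\tfrac1m\delta_S\big(S(u_t)-S(u)\big).
\]
The second bracket is $\Lambda\delta_V+o(|\delta_V|)$, and the last term is at most $C(\delta_S^2+\delta_V^2)$. Since $\frac1{2m}(S(v)^2-S(u)^2)=c\delta_S+\frac1{2m}\delta_S^2$ and $|\delta_V|\le|B_r|$, we get \eqref{M}, with $C_0\ge\frac1{2m}$. If $\delta_V\le0$, then $v\in\A$, and \eqref{M} also holds with both volume terms deleted.

To get \eqref{Q}, we use this last remark if $\Lambda=0$, and we arrange $\omega(r_0)\le\Lambda/2$ if $\Lambda>0$. The finite measure $S(u,\cdot)$ has no atoms, so $\delta_S\ge-S(u,\overline{B_r})\ge-c/(2C_0)$ for small $r_0$. If also $\delta_S\le c/C_0$, then
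\[
c\delta_S+C_0\delta_S^2\le\max\{2c\delta_S,\tfrac c2\delta_S\}\le2cs_1-\tfrac c2s_2,
\]
and \eqref{Q} follows. If $\delta_S>c/C_0$, then $2cs_1-\frac c2s_2\ge2c^2/C_0$, which exceeds $\frac12\int_{B_r}|\nabla u|^2+\frac\Lambda2|B_r|$ for small $r_0$. So \eqref{Q} holds in this case too.
\end{proof}

A \emph{test function} is a compactly supported $\phi\in SBV(\R^n)\cap L^\infty$ with $\nabla\phi\in L^2$ and $\HH(J_\phi\setminus J)=0$. We denote by $\tr\phi$ the sum of the two one-sided traces of $\phi$ on $J$. If $|\phi|\le Cu$, then for small $|t|$ we have $u+t\phi\in\A$ and $S(u+t\phi)\le S(u)+t\int_J\tr\phi$. This yields the Euler-Lagrange equation
\begin{equation}\label{E}
\int\nabla u\cdot\nabla\phi+c\int_J\tr\phi=\int f\phi\qquad\text{for test functions with }|\phi|\le Cu .
\end{equation}

The next lemma gives the perimeter bound. The competitor is the one used for Dirichlet problems by Bucur \cite{Bucur}.

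\begin{lemma}\label{flux}
We have $\HH(J)<\infty$, and $P(A)<\infty$ if $\Lambda>0$. Put
\[
\Gamma=J\cup\partial^*A\quad\text{if }\Lambda>0,\qquad\qquad\Gamma=J\quad\text{if }\Lambda=0 .
\]
Then for $\varphi\in C_c^\infty(B_1(0))$ and $\phi=\varphi((\cdot-x)/r)$,
\begin{equation}\label{harm}
\Big|\int\nabla u\cdot\nabla\phi\Big|\le C_\varphi\Big(\HH(\Gamma\cap B_r(x))+\sqrt{\omega(r)}\,r^{n-1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be smooth and supported in $B_r$. Apply \eqref{Q} to $v=(u-t\phi)_+$, with $s_1=0$ and $s_2=\int_J\min(u^+,t\phi)$. As $t\to0^+$,
\begin{equation}\label{sub}
\frac12\int_{\{u\le t\phi\}}|\nabla u|^2+\frac\Lambda2|\{0<u\le t\phi\}|+\frac c2\int_J\min(u^+,t\phi)\le t\Big(\int_Af\phi-\int\nabla u\cdot\nabla\phi\Big)+o(t).
\end{equation}
Let $\phi$ be a cut-off between $B_{r_0/2}$ and $B_{r_0}$. Dividing by $t$, we bound $\HH(J\cap B_{r_0/2})$ by $C\int_{A\cap B_{r_0}}(1+|\nabla u|)$. If $\Lambda>0$, the left side of \eqref{sub} is at least $C^{-1}|D\min(u,t)|(B_{r_0/2})$. Since $\min(u,t)/t\to1_A$ in $L^1$, the same bound holds for $P(A;B_{r_0/2})$. Summing over a cover of $\R^n$ with bounded overlap gives the first assertion.

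For \eqref{harm} we may assume $\varphi\ge0$. By \eqref{sub}, $\int\nabla u\cdot\nabla\phi\le C_\varphi r^n$. For the other direction take $v=u+t\phi1_A$ if $\Lambda>0$, and $v=u+t\phi$ if $\Lambda=0$. In the first case $\delta_V=0$, and $u^\pm=0$ a.e. on $\partial^*A\setminus J$. In both cases $\delta_S\le2t\int_\Gamma\phi$, and \eqref{Q} gives
\[
-t\int\nabla u\cdot\nabla\phi\le\frac{t^2}2\int|\nabla\phi|^2+4ct\int_\Gamma\phi+\omega(r)|B_r| .
\]
It remains to choose $t=r\sqrt{\omega(r)}$.
\end{proof}

\section{The cutting inequality and De Giorgi type estimates}

All estimates in this section come from \eqref{E} and from the fact that removing a part of the body cannot improve it.

\begin{lemma}\label{cutting}
Every test function $\zeta\ge0$ supported in a ball $B_r$ satisfies
\begin{equation}\label{cut}
\frac12\int\zeta|\nabla u|^2+\frac c2\int_J\tr{u\zeta}+\frac\Lambda2\int_A\zeta\le2c\int u|\nabla\zeta|+\int fu\zeta .
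\end{equation}
\end{lemma}

\begin{proof}
For a.e. $s>0$ the set $G=\{\zeta>s\}$ has finite perimeter, and $v=u1_{G^c}$ is a competitor with
\[
\delta_S\le\int_{\partial^*G\setminus J}u-\int_J\tr{u1_G},\qquad\delta_V=-|G\cap A| .
\]
Here $u$ is approximately continuous a.e. on $\partial^*G\setminus J$. Apply \eqref{Q} and integrate in $s$. Off $J$ the measure $|D\zeta|$ equals $|\nabla\zeta|\,dx$, so the coarea formula gives \eqref{cut}.
\end{proof}

Let $\psi$ be a cut-off between $B_{t-d}$ and $B_t$. Let $\chi:\R\to[0,1]$ be $\delta^{-1}$-Lipschitz and vanish on $[T,\infty)$. Taking $\zeta=\psi^2\chi(u)^2$ in \eqref{cut} and using Young's inequality, we obtain
\begin{equation}\label{energy0}
\int\zeta|\nabla u|^2+\int_J\tr{u\zeta}\le C\Big(\frac{T^2}{\delta^2}+\frac Td\Big)|\{\zeta>0\}| .
\end{equation}
In particular, for every $t>0$,
\begin{equation}\label{energy}
\int_{B_{3r/4}\cap\{u<t\}}|\nabla u|^2\le C(r+t)r^{n-1},\qquad\int_{B_{3r/4}}|\nabla u|^2+S(u,B_{3r/4})\le Cr^{n-1}.
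\end{equation}

\begin{corollary}\label{tracesob}
Let $a>0$, and let $\zeta\ge0$ be a test function supported in $B_r$ that vanishes a.e. outside $\{a/2\le u\le2a\}$. Then, with $C$ independent of $a$,
\begin{equation}\label{T}
\int_J\tr\zeta+\|\zeta\|_{n/(n-1)}\le C\int|\nabla\zeta| .
\end{equation}
\end{corollary}

\begin{proof}
Dividing \eqref{cut} by $a$ gives $\int_J\tr\zeta\le C\int(|\nabla\zeta|+\zeta)$. Hence $|D\zeta|(\R^n)\le C\int(|\nabla\zeta|+\zeta)$. Since $\int\zeta\le Cr|D\zeta|(\R^n)$, the last term is absorbed if $r_0$ is small. The Sobolev inequality in $BV$ finishes the proof.
\end{proof}

The next lemma says that a range of values which $u$ takes rarely is not taken at all.

\begin{lemma}\label{gap}
There is $\epsilon_*>0$ with the following properties.
\begin{itemize}
\item[(1)] Let $I$ be a closed interval whose $\delta$-neighborhood $I_\delta$ lies in $[a/2,2a]$. If
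\[
|\{u\in I_\delta\}\cap B_r|\le\epsilon_*\min\{1,\delta^2/(ar)\}^n\,r^n,
\]
then $|\{u\in I\}\cap B_{r/2}|=0$.
\item[(2)] If $t\ge r$ and $|\{u>t\}\cap B_r|\le8^{-n}\epsilon_*r^n$, then $u\le2t$ in $B_{r/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho_j=(1+2^{-j})r/2$, $\delta_j=2^{-j}\delta$ and $y_j=r^{-n}|\{u\in I_{\delta_j}\}\cap B_{\rho_j}|$. Let $\psi$ be a cut-off between $B_{\rho_{j+1}}$ and $B_{\rho_j}$. Let $\chi$ equal $1$ on $I_{\delta_{j+1}}$ and $0$ outside $I_{\delta_j}$, with $|\chi'|\le1/\delta_{j+1}$. For $\zeta=\psi^2\chi(u)^2$, H\"older's inequality and \eqref{energy0} give
\[
\int|\nabla\zeta|\le\frac{C2^j}{r}y_jr^n+\frac{C2^j}{\delta}\Big(\int\zeta|\nabla u|^2\Big)^{1/2}(y_jr^n)^{1/2}\le C4^j\Big(\frac1r+\frac a{\delta^2}\Big)y_jr^n .
\]
By \eqref{T}, $y_{j+1}^{(n-1)/n}\le C4^j(1+ar/\delta^2)\,y_j$, and (1) follows from \eqref{iter}. For (2), apply (1) with $I=[a,3a/2]$ and $\delta=a/4$, for each $a\ge2t$.
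\end{proof}

We call a set $U$ a \emph{phase at height $a$ in $B_r$} if it has finite perimeter in $B_r$, $\HH(\partial^*U\cap B_r\setminus J)=0$, and $a/2\le u\le2a$ on $U\cap B_r$. Multiplying a test function supported in $B_r$ by $1_U$ gives a test function. Let $U^{(1)}$ be the set of points of density one. Then $\tr{1_U}$ equals $1$ on $\partial^*U$ and $2$ on the cracks $J\cap U^{(1)}$. So \eqref{T} with $\zeta=\psi1_U$ gives
\begin{equation}\label{per}
P(U;B_{3r/4})+2\HH(J\cap U^{(1)}\cap B_{3r/4})\le Cr^{n-1}.
\end{equation}

\begin{lemma}\label{DG}
Let $U$ be a phase in $B_r$, let $\ell\in\R$, and let $w$ be either $(u-\ell)_+1_U$ or $(u-\ell)_-1_U$. Assume that $w\le\sigma$ in $B_r$, where $\sigma\ge r$. Then
\begin{equation}\label{cacc}
\int_{B_{3r/4}}|\nabla w|^2\le C\sigma^2r^{n-2}.
\end{equation}
Moreover, for each $\tau\in(0,1)$ there is $\epsilon(\tau)>0$ such that $|\{w>0\}\cap B_r|\le\epsilon(\tau)r^n$ implies $w\le\tau\sigma$ in $B_{r/2}$.
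\end{lemma}

\begin{proof}
Let $\psi$ be a cut-off between $B_{t-d}$ and $B_t$, with $t\le r$. Use $\phi=\psi^2w$ in \eqref{E}, and estimate the surface term by \eqref{T}. This gives
\[
\int\psi^2|\nabla w|^2\le C\int\big(\psi w|\nabla w||\nabla\psi|+\psi^2|\nabla w|+\psi w|\nabla\psi|+\psi^2w\big).
\]
Since $d\le\sigma$ and $d\le1$, Young's inequality yields $\int\psi^2|\nabla w|^2\le C(\sigma/d)^2|\{\psi w>0\}|$, and \eqref{cacc} follows. By \eqref{T} again,
\[
\|\psi w\|_{n/(n-1)}\le C(\sigma/d)\,|\{\psi w>0\}| .
\]
Apply this to $w_j=(w-(1-2^{-j})\tau\sigma)_+$, which has the same form as $w$, with the radii $\rho_j$ of the previous proof. For $y_j=r^{-n}|\{w_j>0\}\cap B_{\rho_j}|$ we get $y_{j+1}^{(n-1)/n}\le C\tau^{-1}4^jy_j$, and we conclude by \eqref{iter}.
\end{proof}

\section{Regularity near flat points}

For a ball $B$ let $\Psi(U,B)=P(U;B)-\inf\{P(G;B):G\triangle U\Subset B\}$ be the deviation of $U$ from minimality. We first show that $\Psi$ is controlled by the oscillation of $u$ on the phase. Nothing is assumed about $u$ outside the phase.

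\begin{lemma}\label{dev}
Let $U$ be a phase at height $a$ in $B_r$, with $\osc_{U\cap B_r}u\le\sigma$ and $r\le\sigma\le a$. Then
\[
\Psi(U,B_{r/2})+\HH(J\cap U^{(1)}\cap B_{r/2})\le C\,\frac{\sigma^2}{ar}\,r^{n-1}.
\]
\end{lemma}

\begin{proof}
We may assume $|U\cap B_r|>0$, so that $a\le2\|u\|_\infty$. Put $B=B_{r/2}$, $B'=B_{3r/4}$ and $b=\inf_{U\cap B_r}u\ge a/2$. Within this proof, all integrals, perimeters and values of $S$ refer to $B'$. Let $M$ minimize the perimeter among sets that coincide with $U$ outside $B$. Then
\[
\Delta:=P(U)-P(M)+2\HH(J\cap U^{(1)}\cap\overline B)
\]
dominates the quantity to be estimated. Let $\psi$ be a cut-off between $B$ and $B'$, and define
\[
u_1=u1_U,\qquad u_2=u1_{U^c},\qquad v_1=\big(u+\psi(b-u)\big)1_M,\qquad v_2=u_21_{M^c}.
\]
Then $v=v_1+v_2$, extended by $u$ outside $B'$, is a competitor. We have $S(u)=S(u_1)+S(u_2)$ because $\partial^*U\subset J$, and $S(v)\le S(v_1)+S(v_2)$ because $v_1v_2=0$.

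Near $\overline B$ we have $v_1=b1_M$, while $u_1\ge b1_U$. Outside $\overline B$ we have $0\le v_1\le u_1$ and $J_{v_1}\subset J_{u_1}$. Together with \eqref{cacc}, this gives
\begin{equation}\label{v1}
S(v_1)-S(u_1)\le-b\Delta,\qquad\int|\nabla v_1|^2\le C\sigma^2r^{n-2}.
\end{equation}

To treat $v_2$, let $G=\{u_2>t\}$ with $t>0$. The set $M\setminus G$ coincides with $U$ outside $B$, so $P(M\setminus G)\ge P(M)$. By submodularity, $P(G\setminus M)+P(M\setminus G)\le P(G)+P(M)$. Hence $P(G\setminus M)\le P(G)$, and the coarea formula gives $|Dv_2|(B')\le|Du_2|(B')$. Now $S(w)=|D^jw|(B')+2\int_{J_w}w^-$ for any $w\ge0$. At almost every jump point of $v_2$ with $v_2^->0$, the set $M^c$ has density one, so $u_2$ has the same traces there. Therefore
\begin{equation}\label{v2}
S(v_2)-S(u_2)\le|D^jv_2|(B')-|D^ju_2|(B')\le\int_M|\nabla u_2|\le\frac1{2c}\int_M|\nabla u_2|^2+Cr^n .
\end{equation}

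By \eqref{energy}, \eqref{v1} and \eqref{v2}, $|\delta_S|\le Cr^{n-1}$, so $\delta_S^2\le Cr^n$. The volume and source terms in \eqref{M} are also $O(r^n)$. Since $\int(|\nabla u_2|^2-|\nabla v_2|^2)=\int_M|\nabla u_2|^2$, this term cancels in \eqref{M}. We are left with $cb\Delta\le C\sigma^2r^{n-2}+Cr^n\le C\sigma^2r^{n-2}$.
\end{proof}

Next we improve the flatness and the oscillation together. The half-spaces in the following lemma are arbitrary. They may contain the ball or miss it.

\begin{lemma}\label{step}
There are $\theta,\epsilon_0,\epsilon_1\in(0,1)$ with the following property. Let $U$ be a phase at height $a$ in $B_r(x)$, and suppose that
\begin{itemize}
\item[(a)] $\osc_{U\cap B_r(x)}u\le\sigma$;
\item[(b)] $|(U\triangle H)\cap B_r(x)|\le\epsilon_0r^n$ for some half-space $H$;
\item[(c)] $r\le\epsilon_1\sigma$ and $\sigma^2\le\epsilon_1ar$.
\end{itemize}
Then \emph{(a)--(c)} hold with $(\theta r,\theta^{3/4}\sigma)$ in place of $(r,\sigma)$.
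\end{lemma}

\begin{proof}
By De Giorgi's regularity theorem \cite[Chapters 8, 9]{Giusti} we can fix $\epsilon_0=\epsilon_0(n)$ as follows. If $G$ minimizes the perimeter in $B_{1/2}$ and $|(G\triangle H)\cap B_{1/2}|\le\epsilon_0$, then in $B_{1/8}$ the set $G$ is the region on one side of a graph, possibly missing the ball, whose $C^3$ norm is at most $1$. So there is $C_1=C_1(n)$ such that for $\theta\le1/32$:
\begin{itemize}
\item[(i)] $|(G\triangle H')\cap B_\theta|\le C_1\theta^{n+1}$ for some half-space $H'$;
\item[(ii)] if $0\le w\le1$ is harmonic in $G\cap B_{1/8}$, with zero normal derivative on $\partial G$ in the weak sense, then $\osc_{G\cap B_{2\theta}}w\le C_1\theta$.
\end{itemize}
Fix $\theta\le1/32$ with $C_1\theta<\epsilon_0$ and $(C_1+4)\theta\le\theta^{3/4}$.

Condition (c) is clearly preserved. Suppose that (a) or (b) is not preserved for a sequence of data with $\epsilon_1\to0$. Rescale $B_{r_k}(x_k)$ to $B_1$, call the rescaled phases $U_k$, and put
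\[
w_k=\sigma_k^{-1}\big(u(x_k+r_k\,\cdot)-b_k\big)1_{U_k},
\]
where $b_k$ is the infimum of $u$ on the phase. Thus $0\le w_k\le1$. By \eqref{per} and \eqref{cacc}, $1_{U_k}$ and $w_k$ are bounded in $BV(B_{3/4})$, and $\nabla w_k$ is bounded in $L^2(B_{3/4})$. Along a subsequence, $U_k\to G$ and $w_k\to w$ in $L^1$, and $\nabla w_k\rightharpoonup X$ in $L^2$, with $X=0$ outside $G$.

By Lemma \ref{dev}, $\Psi(U_k,B_{1/2})\to0$. The standard comparison argument, as in \cite[Lemma 9.1]{Giusti}, shows that $G$ minimizes the perimeter in $B_{1/2}$ and that the perimeter measures converge there. The set $G$ inherits (b), so (i) and (ii) apply. By (i), condition (b) holds at scale $\theta$ for large $k$.

Lemma \ref{dev} also shows that the measure of the cracks tends to zero. So $\HH(J_{w_k})\to0$ on compact subsets of the open set $G\cap B_{1/8}$. Hence $w\in H^1(G\cap B_{1/8})$ and $\nabla w=X$. For $\varphi\in C_c^\infty(B_{1/8})$, use the rescaling of $\varphi1_{U_k}$ in \eqref{E}. By \eqref{per},
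\[
\Big|\int\nabla w_k\cdot\nabla\varphi\Big|\le C_\varphi\,r_k/\sigma_k\to0 .
\]
So $w$ is a weak solution of the Neumann problem. By (ii), its values on $G\cap B_{2\theta}$ lie in an interval $[\ell_1,\ell_2]\subset[0,1]$ of length at most $C_1\theta$. The part of $U_k\cap B_{2\theta}$ where $w_k\notin[\ell_1-\theta,\ell_2+\theta]$ has measure tending to zero. Lemma \ref{DG} with $\tau=\theta$ then gives $\ell_1-2\theta\le w_k\le\ell_2+2\theta$ on $U_k\cap B_\theta$ for large $k$. So (a) is preserved as well, a contradiction.
\end{proof}

We will use the following theorem of Tamanini \cite[Theorem 1]{Tam}. Suppose that sets $G_k$ satisfy $\Psi(G_k,B_\rho(y))\le C\rho^{n-1+1/2}$ for all $y$ in an open set $W$ and all $\rho\le\rho_0$, uniformly in $k$. Normalize them so that $\partial G_k$ is the support of the perimeter measure. Then $\partial^*G_k\cap W$ is a $C^{1,1/4}$ hypersurface, relatively open in $\partial G_k$. If $G_k\to G$ in $L^1_{loc}$ and $\partial G_k\ni y_k\to y\in W$, then $y\in\partial G$. If moreover $y\in\partial^*G$, then $y_k\in\partial^*G_k$ for large $k$.

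\begin{theorem}\label{epsreg}
Let $H$ be a half-space or $H=\R^n$. Let $x_k\in\R^n$ and $a_k>0$, and let $r_k\to0$ with $r_k/a_k\to0$. Suppose that
\[
w_k:=\frac{u(x_k+r_k\,\cdot)-a_k}{\sqrt{a_kr_k}}
\]
tends to $0$ in measure on $B_1\cap H$, and that $|w_k|\to\infty$ in measure on $B_1\setminus H$. Then for large $k$ the set $U_k=\{|u-a_k|<\sqrt{a_kr_k}\}$ is a phase in $B_{r_k/8}(x_k)$. In this ball it coincides a.e. with an open set bounded by a $C^{1,1/4}$ hypersurface, and $u$ is H\"older continuous on this open set. If $H=\R^n$, the open set is the whole ball.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1)$. The set $\{\eta/2\le|w_k|\le2\}\cap B_1$ has measure tending to zero. Apply Lemma \ref{gap}(1), with $\delta=\frac\eta2\sqrt{a_kr_k}$, to the two intervals of values that correspond to $\eta\le|w_k|\le1$. It shows that $\{\eta\le|w_k|\le1\}\cap B_{1/2}$ is a null set for large $k$. We may therefore let $\eta=\eta_k\to0$ so slowly that this remains true and $r_k/a_k\le\eta_k^4$.

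In $B_{r_k/2}(x_k)$ we then have $1_{U_k}=\chi(u)$ a.e. for a smooth function $\chi$. By the chain rule, $U_k$ is a phase at height $a_k$ there. On it $\osc u\le\sigma_k:=2\eta_k\sqrt{a_kr_k}$. Since $r_k/\sigma_k\to0$ and $\sigma_k^2/(a_kr_k)\to0$, for large $k$ Lemma \ref{step} applies in every ball $B_{r_k/4}(y)$ with $y\in B_{r_k/4}(x_k)$. Iterating it, and then using Lemma \ref{dev}, we find for $\rho\le r_k/4$
\[
\osc_{U_k\cap B_\rho(y)}u\le C\sigma_k(\rho/r_k)^{3/4},\qquad\Psi(U_k,B_{\rho/2}(y))\le C(\rho/r_k)^{1/2}\rho^{n-1}.
\]
The first estimate is the H\"older continuity. By the second, Tamanini's theorem applies to the sets $(U_k-x_k)/r_k$, which converge to $H$. It gives the remaining assertions.
\end{proof}

\section{Nondegeneracy and density estimates}

Let $\Omega_u$ be the set of points near which $u$ coincides a.e. with a positive continuous function. Let $N$ be the set of points near which $u=0$ a.e. These sets are open and disjoint, and the closed set
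\[
K:=\R^n\setminus(\Omega_u\cup N)
\]
contains $\Gamma$. By \eqref{E}, $-\Delta u=f$ in $\Omega_u$. Theorem \ref{epsreg} with $H=\R^n$ is a criterion for $x_k\in\Omega_u$. We measure the size of $u$ by the scale invariant quantity
\[
q(x,r):=\Big(r^{-n-2}\int_{B_r(x)}u^2\Big)^{1/2}.
\]

\begin{proposition}\label{clean}
For each $\kappa>0$ there are $\epsilon_\kappa,r_\kappa>0$ such that
\[
r\le r_\kappa,\qquad q(x,r/4)\ge\kappa,\qquad\HH(\Gamma\cap B_r(x))\le\epsilon_\kappa r^{n-1}\qquad\Longrightarrow\qquad x\in\Omega_u .
\]
\end{proposition}

\begin{proof}
Otherwise there are $x_k\notin\Omega_u$ and $r_k\to0$ with $q(x_k,r_k/4)\ge\kappa$ and $\HH(\Gamma\cap B_{r_k})=o(r_k^{n-1})$, where the balls are centered at $x_k$. Let $a_k$ be a median of $u$ in $B_{r_k/2}$, and put $t_k=L(a_k+r_k)$ with $L\ge2$. By \eqref{energy},
\[
|D\min(u,t_k)|(B_{r_k/2})\le\big(CL^{-1/2}+o(1)\big)t_kr_k^{n-1}.
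\]
The Poincar\'e inequality gives $|\{u>t_k\}\cap B_{r_k/2}|\le(CL^{-1/2}+o(1))r_k^n$. We fix $L$ so large that Lemma \ref{gap}(2) applies. Then $u\le2t_k$ in $B_{r_k/4}$.

Put $\sigma_k=\sqrt{r_k(a_k+r_k)}\ge r_k$ and
\[
w_k=\sigma_k^{-1}\big(\min(u,3t_k)(x_k+r_k\,\cdot)-a_k\big)\qquad\text{in }B_{1/2}(0).
\]
These functions have median zero and $\HH(J_{w_k})\to0$. By \eqref{energy}, $\nabla w_k$ is bounded in $L^2$. Hence a subsequence converges in measure to some $w\in H^1(B_{1/2})$, with $\nabla w_k\rightharpoonup\nabla w$. This is the compactness lemma of \cite{DCL}, see \cite[Proposition 7.5]{AFP}, and it follows by applying $BV$ compactness to truncations of $w_k$. By \eqref{harm}, $w$ is harmonic in $B_{1/4}$.

Let $b_k=a_k+\sigma_kw(0)$. We claim that along a subsequence $b_k\ge\beta(a_k+r_k)$ for some $\beta>0$. This is clear if $a_k/r_k\to\infty$. If $a_k/r_k\to\alpha<\infty$, then $u(x_k+r_k\,\cdot)/r_k$ converges boundedly in $B_{1/4}$ to the harmonic function $h=\alpha+\sqrt{1+\alpha}\,w\ge0$. Since $q(x_k,r_k/4)\ge\kappa$, we have $h\not\equiv0$. So $b_k/r_k\to h(0)>0$, and the claim follows.

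For $\tau\le1/8$ and $|y|<\tau$ we now have
\[
\frac{|u(x_k+r_ky)-b_k|}{\sqrt{b_k\tau r_k}}\le\frac{|w_k(y)-w(0)|}{\sqrt{\beta\tau}},\qquad\frac{\tau r_k}{b_k}\le\frac\tau\beta,
\]
and $|w-w(0)|\le C\tau$ in $B_\tau$. If $\tau=\tau_k\to0$ slowly enough, Theorem \ref{epsreg} applies with $H=\R^n$, heights $b_k$ and radii $\tau_kr_k$. Thus $x_k\in\Omega_u$, a contradiction.
\end{proof}

To use this proposition we need a lower bound for $q$ on $K$. The case $\Lambda=0$ requires a separate argument, because then no volume term penalizes small values of $u$. Let $b(x,r)$ be the mean value of $u$ in $B_r(x)$, and put
\[
\Phi(x,r):=r^{-n}\Big(\int_{B_r(x)}|\nabla u|^2+S(u,B_r(x))\Big).
\]
By the Poincar\'e inequality in $BV$,
\begin{equation}\label{poinc}
\Phi(x,r)\le\lambda^2\le1\quad\Longrightarrow\quad r^{-n}\int_{B_r(x)}|u-b(x,r)|\le C\lambda r .
\end{equation}

\begin{lemma}\label{small}
Let $\Lambda=0$. Suppose that $\Phi(x_k,r_k)\le\lambda_k^2\to0$, that $\omega(r_k)\le\lambda_k^3$, and that $b_k:=b(x_k,r_k)=O(r_k)$. Then, along a subsequence,
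\[
w_k:=\frac{u(x_k+r_k\,\cdot)-b_k}{\lambda_kr_k}
\]
converges in $L^2(B_{1/2})$ to a harmonic function, and $\limsup_k\lambda_k^{-2}\Phi(x_k,\tau r_k)\le C(n)$ for every $\tau\le1/8$.
\end{lemma}

\begin{proof}
In $B_1$ we have $\|\nabla w_k\|_2\le1$, $|D^jw_k|(B_1)\le\lambda_k$ and $\|w_k\|_1\le C$. So a subsequence converges in $L^1$ to some $w\in H^1(B_1)$, with $\nabla w_k\rightharpoonup\nabla w$. By \eqref{poinc} and Lemma \ref{gap}(2) with $t=b_k+r_k$, we have $u=O(r_k)$ in $B_{r_k/2}(x_k)$. That is, $|w_k|\le C/\lambda_k$ in $B_{1/2}$. Hence
\[
|D(w_k^2)|(B_{1/2})\le2\|w_k\|_{L^2(B_{1/2})}+C .
\]
By the Sobolev inequality and interpolation with $L^1$, the sequence $w_k$ is bounded in $L^{2n/(n-1)}(B_{1/2})$. So it converges in $L^2(B_{1/2})$.

Define measures on $B_1$ by $S_k(W)=\lambda_k^{-2}r_k^{-n}S(u,x_k+r_kW)$ and $\mu_k=|\nabla w_k|^2dx+S_k$. Their masses are at most $1$, so we may assume $\mu_k\rightharpoonup\mu$. Take $t<t'<1/2$ with $\mu(\partial B_t)=0$. Let $z$ be harmonic in $B_t$ and equal to $w$ elsewhere. Define $h$ by $h(x_k+r_ky)=(b_k+\lambda_kr_kz(y))_+$, let $\psi$ be a cut-off between $B_{tr_k}(x_k)$ and $B_{t'r_k}(x_k)$, and set
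\begin{equation}\label{glue}
v=\psi h+(1-\psi)\max(u,\psi h).
\end{equation}
Then $v=h$ where $\psi=1$, $v=u$ where $\psi=0$, and $v$ lies between $u$ and $h$. On $\{u<\psi h\}$ we have $v=\psi(2-\psi)h$ and $(1-\psi)h<h-u$. It follows that
\[
|\nabla v|\le|\nabla u|+|\nabla h|+2|u-h||\nabla\psi|\qquad\text{a.e.}
\]
Moreover, $v$ jumps only at points of $J\cap\{\psi<1\}$ where $u^+>\psi h$. There both traces of $v$ are at most $2u^+$. So the surface energy of $v$ vanishes in the inner ball, and in the shell it is at most four times that of $u$.

Apply \eqref{Q} and divide by $\lambda_k^2r_k^n$. The volume term is $O(\omega(r_k)/\lambda_k^2)$ and the source term is $O(r_k/\lambda_k)$, so both tend to zero. Since $w_k\to z$ in $L^2(B_{t'}\setminus B_t)$, we obtain
\[
\int_{B_t}|\nabla w_k|^2+cS_k(B_t)\le\int_{B_t}|\nabla z|^2+C\mu_k(B_{t'}\setminus B_t)+C\int_{B_{t'}\setminus B_t}|\nabla w|^2+o(1).
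\]
Let $k\to\infty$ and then $t'\downarrow t$. By lower semicontinuity, $w=z$ and $\mu_k(B_t)\to\int_{B_t}|\nabla w|^2$. Thus $w$ is harmonic in $B_{1/2}$. The last assertion follows because $|\nabla w|\le C(n)$ in $B_{1/4}$.
\end{proof}

Fix $\vartheta\le1/8$ with $C(n)<\vartheta^{-1/2}$. Arguing by contradiction, we deduce from Lemma \ref{small} that if $\Lambda=0$, then for each $L$ there is $\lambda(L)>0$ such that
\begin{equation}\label{decayPhi}
\lambda\le\lambda(L),\quad\omega(r)\le\lambda^3,\quad b(x,r)\le Lr,\quad\Phi(x,r)\le\lambda^2\quad\Longrightarrow\quad\Phi(x,\vartheta r)\le\vartheta^{-1/2}\lambda^2 .
\end{equation}

\begin{proposition}\label{nondeg}
There are $\kappa,\bar r>0$ such that $q(x,r)\ge\kappa$ for all $x\in K$ and $r\le\bar r$. If $\Lambda=0$, then $K=\overline J$.
\end{proposition}

\begin{proof}
\emph{Step 1: the case $\Lambda>0$.} Put $Y(t)=\int_{B_t(x)}u$, and take a cut-off $\psi$ between $B_s$ and $B_t$ as $\zeta$ in \eqref{cut}. This gives
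\[
|A\cap B_s|+|D(\psi u)|(\R^n)\le\frac{CY(t)}{t-s}.
\]
By the H\"older and Sobolev inequalities, $Y(s)\le C\big(Y(t)/(t-s)\big)^{1+1/n}$. By \eqref{iter}, $Y(r/2)=0$ whenever $r^{-n-1}Y(r)$ is small enough. So $x\in N$ if $q(x,r)$ is small.

\emph{Step 2: the case $\Lambda=0$ and $x\in\overline J$.} By continuity it suffices to treat $x\in J$. If the bound fails, there are $x_k\in J$, $\epsilon_k\to0$ and radii $r_k$ with $\omega(r_k)\le\epsilon_k^3$ and $q(x_k,r_k)\le\epsilon_k$. At a jump point $q(x_k,r)\to\infty$ as $r\to0$. So after dividing $r_k$ by a power of $8$, we may also assume that $q(x_k,r_k/8)>\epsilon_k$.

Taking $\phi=\psi^2u$ in \eqref{E}, we get $\Phi(x_k,r_k/2)\le C_1^2\epsilon_k^2$ for some $C_1\ge1$. Also $b(x_k,r_k/2)\le C\epsilon_kr_k$. By Lemma \ref{small}, along a subsequence $u(x_k+r_k\,\cdot)/(\epsilon_kr_k)$ converges in $L^2(B_{1/4})$ to a harmonic function $h\ge0$. Since $q(x_k,r_k/8)>\epsilon_k$, we have $h\not\equiv0$. Hence $h(0)>0$.

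Suppressing the index $k$, put
\[
s_i=\vartheta^ir_k/2,\qquad\lambda_i=C_1\epsilon_k\vartheta^{-i/4},\qquad b_i=b(x_k,s_i).
\]
Fix $L$, and let $i(k)$ be the first index with $s_i\le\epsilon_kr_k/L$. Then $i(k)\to\infty$, and $\lambda_i\le C_L\epsilon_k^{3/4}$ for $i\le i(k)$. We claim that for large $k$ we have $\Phi(x_k,s_i)\le\lambda_i^2$ for all $i\le i(k)$. Indeed, if this holds up to an index $i<i(k)$, then \eqref{poinc} gives
\begin{equation}\label{means}
|b_{j+1}-b_j|\le C\lambda_js_j\le C\epsilon_kr_k\vartheta^{3j/4}\qquad(j\le i).
\end{equation}
So $b_i\le C\epsilon_kr_k\le CLs_i$, and \eqref{decayPhi} gives the claim for $i+1$.

Put $\rho_k=s_{i(k)}$ and $a_k=b_{i(k)}$. For each fixed $i\ge1$, the mean value property gives $b_i/(\epsilon_kr_k)\to h(0)$. By \eqref{means}, also $a_k/(\epsilon_kr_k)\to h(0)$. Using \eqref{poinc} once more, we obtain
\[
\liminf_k\frac{a_k}{\rho_k}\ge Lh(0),\qquad\rho_k^{-n}\int_{B_{\rho_k}(x_k)}|u-a_k|=o(\rho_k).
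\]
Letting $L\to\infty$ along a diagonal sequence, we meet the hypotheses of Theorem \ref{epsreg} with $H=\R^n$. So $x_k\in\Omega_u$, which contradicts $x_k\in J$.

\emph{Step 3: $K=\overline J$ when $\Lambda=0$.} Let $B$ be a ball disjoint from $\overline J$, and suppose $u\not\equiv0$ in $B$. Since $\Gamma\cap B=\emptyset$, Proposition \ref{clean} shows that every $z\in B$ with $\liminf_{r\to0}q(z,r)>0$ lies in $\Omega_u$. This applies to the Lebesgue points where $u>0$, so $\Omega_u$ meets $B$.

If $B\not\subset\Omega_u$, there are a ball $B'\subset\Omega_u$ with $\overline{B'}\subset B$ and a point $z\in\partial B'\setminus\Omega_u$. In $B'$ the function $u$ is positive and superharmonic. So Hopf's barrier gives $u\ge\beta\,\mathrm{dist}(\cdot,\partial B')$ there, for some $\beta>0$. Then $\liminf_{r\to0}q(z,r)>0$, a contradiction. Hence every ball disjoint from $\overline J$ lies in $N$ or in $\Omega_u$.
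\end{proof}

\section{Existence and regularity of optimal shapes}

We now have everything needed for the two main theorems.

\begin{proof}[Proof of Theorem \ref{regularity}]
Existence, boundedness and $c>0$ are contained in Proposition \ref{relaxed}.

\emph{Proof of (1) and (2).} By Propositions \ref{clean} and \ref{nondeg}, there are $\epsilon,\bar r>0$ with
\begin{equation}\label{density}
\HH(\Gamma\cap B_r(x))\ge\epsilon r^{n-1}\qquad\text{for all }x\in K,\ r\le\bar r .
\end{equation}
By Lemma \ref{flux}, $\HH(\Gamma)<\infty$. Hence \eqref{density} shows that $K$ is bounded. Since $\Gamma$ has density zero at $\HH$-a.e. point of its complement \cite[Theorem 2.56]{AFP}, it also shows that $\HH(K\setminus\Gamma)=0$. So $K$ is rectifiable, $\HH(K)<\infty$ and $|K|=0$. In particular $u=0$ a.e. outside $\Omega_u$, and therefore $K=\partial\Omega_u$.

The exterior of a large ball is connected and lies in $\Omega_u\cup N$. Since $|\Omega_u|\le V$, it lies in $N$, and $\Omega_u$ is bounded. We have $u\in H^1(\Omega_u)$ because $u\in SBV$ and $J\subset K$. Finally, a.e. point of $K\setminus J$ belongs to $\partial^*A$ and is a point of approximate continuity of $u$. So $u^\pm=0$ there.

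\emph{Proof of (3).} For $\HH$-a.e. $x\in J$, the set $J$ has the approximate tangent plane $\nu_u(x)^\perp$, and $\int_{B_r(x)}|\nabla u|^2=o(r^{n-1})$. Fix such a point. Let $H$ be a half-space bounded by $\nu_u(x)^\perp$ on whose side the trace $a$ is positive. Fix a ball $B'\Subset H\cap B_1$, and let $a_r$ be a median of $u$ on $x+rB'$. Then $a_r\to a$.

The gradients of $(u(x+r\,\cdot)-a_r)/\sqrt r$ tend to zero in $L^2(B_1)$, and the measure of their jump sets tends to zero locally in $H$. So their truncations converge to a constant in $H\cap B_1$, and by the choice of $a_r$ this constant is zero. In particular $a_{r/2}-a_r=o(\sqrt r)$. Summing over dyadic scales, we get $a_r-a=o(\sqrt r)$.

On $B_1\setminus H$, the functions $u(x+r\,\cdot)$ converge in measure to the other trace, which differs from $a$. Hence Theorem \ref{epsreg} applies with $x_k=x$, $a_k=a$ and any $r_k\to0$. Fix a large $k$. The phase $U=U_k$ has blow-up $H$ at $x$, so its boundary $\Sigma$ is a $C^{1,1/4}$ hypersurface through $x$. Near $x$, the function $u$ is continuous and at least $a/2$ on $U$. So $U\subset\Omega_u$ and $U$ contains no cracks, while $\Sigma\subset\overline J\subset\partial\Omega_u$. For smooth $\phi$ supported near $x$, \eqref{E} applied to $\phi1_U$ reads
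\[
\int_U\nabla u\cdot\nabla\phi+c\int_\Sigma\phi=\int_Uf\phi .
\]
The Schauder estimates for the conormal problem \cite[Chapter 5]{Lieb} give $u\in C^{1,1/4}$ up to $\Sigma$, and $\partial_\nu u=-c$.

\emph{Proof of (4).} If $\Lambda=0$, the set in question is empty by Proposition \ref{nondeg}. Let $\Lambda>0$, and let $\overline{B_r}$ be disjoint from $\overline J$. Put
\[
\mathcal E(v)=\frac12\int_{B_r}|\nabla v|^2+\Lambda|\{v>0\}\cap B_r| .
\]
If $v\ge0$ and $v-u\in H^1_0(B_r)$, then $\delta_S=0$ and $|\delta_V|\le(\mathcal E(u)+\mathcal E(v))/\Lambda$. Moreover,
\[
\int f(u-v)\le Cr|A\cap B_r|^{1/2}\|\nabla(u-v)\|_2\le Cr\big(\mathcal E(u)+\mathcal E(v)\big).
\]
For small $r$, \eqref{M} gives $\mathcal E(u)\le(1+Cr^\gamma)\mathcal E(v)$. The same holds for $v$ of either sign, by passing to $v_+$. So $u/\sqrt{2\Lambda}$ is locally an almost minimizer of the Alt-Caffarelli functional. Such functions are locally Lipschitz, and their free boundaries are $C^{1,\alpha}$ outside a closed set of dimension at most $n-5$. This is the content of \cite[Theorems 1.1, 1.2]{DS}, see also \cite{DET}.
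\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\Omega'\in\OO$ and $w\in H^1(\Omega')\cap L^\infty$. The extension of $w$ by zero is in $SBV$ and jumps only on $\partial\Omega'$ \cite[Proposition 4.4]{AFP}. Hence $|w|\in\A$, and $\F(|w|)$ is at most the expression in braces in \eqref{Em}. So $E_m(\Omega')\ge\F(u)$.

Let $\Omega=\Omega_u$ if $|\Omega_u|=V$. Otherwise let $\Omega$ be the union of $\Omega_u$ with a distant ball of volume $V-|\Omega_u|$. By Theorem \ref{regularity}(1) and (2), $\Omega\in\OO$, the function $u$ is admissible in \eqref{Em}, and its boundary integral equals $S(u)$. Therefore $E_m(\Omega)=\F(u)$, and $\Omega$ is a minimizer.

It remains to approximate by Lipschitz sets. As noted in \cite{BBN}, this rests on the density theorem of Cortesani-Toader \cite[Theorem 3.1]{CT}. Replace $u$ by $u(\lambda\,\cdot)$ with $\lambda>1$ close to $1$. This changes $\F$ arbitrarily little and makes $|\{u>0\}|<V$. The function $u$ is bounded, has compact support, and satisfies $\HH(J)<\infty$. The density theorem, followed by a fixed cut-off, gives uniformly bounded functions $w_j$ with supports in a fixed ball and with the following properties. Each $w_j$ is smooth, with bounded derivatives, outside a finite union $P_j$ of $(n-1)$-simplices, and
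\[
w_j\to u\ \text{in }L^1,\qquad\nabla w_j\to\nabla u\ \text{in }L^2,\qquad\limsup_j\int_{P_j}(|w_j^+|+|w_j^-|)\le S(u).
\]
Fix $\delta>0$. For large $j$ we have $|\{w_j>\delta/2\}|<V$. Since $P_j$ is polyhedral, it has arbitrarily thin smooth neighborhoods $W$ with $\int_{\partial W}|w_j|\le\int_{P_j}(|w_j^+|+|w_j^-|)+\delta$. By Sard's theorem, $\{w_j>t\}\setminus\overline W$ is a Lipschitz set for a.e. $t\in(\delta/2,\delta)$. Add a distant ball to reach volume $V$, and use in \eqref{Em} the function equal to $w_j-t$ on the first set and to zero on the ball. Letting $W$ shrink, then $j\to\infty$ and $\delta\to0$, we get energies whose upper limit is at most $\F(u)$.
\end{proof}

\begin{remark}
Suppose $f>0$. Then $|\Omega_u|=V$, since otherwise a small distant ball would lower the energy. If $\Omega$ is any minimizer in $\OO$, the compactness argument of Proposition \ref{relaxed} gives a minimizer $u$ of $\F$ that vanishes outside $\Omega$. Thus every optimal shape agrees, up to a null set, with one of the sets $\Omega_u$ of Theorem \ref{regularity}.
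\end{remark}

\section{A necessary and sufficient condition for optimality of the ball}

In this section $f$ is radial and nonincreasing, and need not vanish at infinity.

\begin{proof}[Proof of Theorem \ref{radial}]
Put $g(0)=0$ and $g_*=\max_{[0,R]}g$. For $v\in\A$, define $\rho(t)\le R$ by $|B_{\rho(t)}|=|\{v>t\}|$. Since $f$ is nonincreasing, the isoperimetric inequality gives
\[
\int_{\{v>t\}}f\le g(\rho(t))P(B_{\rho(t)})\le g(\rho(t))P(\{v>t\}).
\]
Integrating in $t$ and using the coarea formula, we get $\int fv\le\int g(\rho(v))|\nabla v|+g_*S(v)$. Every level set of $v$ meets $\{\nabla v\ne0\}$ in a null set, so $\int_{\{\nabla v\neq0\}}g(\rho(v))^2\le\int_{B_R}g(|x|)^2$. By Young's inequality,
\begin{equation}\label{lower}
\F(v)\ge-\frac12\int_{B_R}g(|x|)^2dx-\frac m2g_*^2 .
\end{equation}
This is also a lower bound for $E_m(\cdot)$ on $\OO$. On the other hand, the function $\int_{|x|}^rg(s)\,ds+mg(r)/P(B_r)$ on $B_r$ shows that
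\begin{equation}\label{upper}
E_m(B_r)\le-\frac12\int_{B_r}g(|x|)^2dx-\frac m2g(r)^2 .
\end{equation}
If $g_*=g(R)$, then \eqref{lower} and \eqref{upper} prove the first assertion.

Now suppose $g(r)>g(R)$ for some $r<R$. Adding a distant ball to $B_r$, we see that the infimum over $\OO$ is at most $-\frac m2g(r)^2$. Let $B$ be any ball of radius $R$, so that $\int_Bf\le g(R)P(B_R)$. Subtracting from $w\in H^1(B)$ its mean value on $\partial B$ and using the Poincar\'e inequality, we get
\[
\int_Bfw\le C\|\nabla w\|_2+g(R)\int_{\partial B}|w| .
\]
Hence $E_m(B)\ge-C-\frac m2g(R)^2$, with $C$ independent of $m$ and of the center. This exceeds the infimum when $m$ is large.
\end{proof}

\begin{remark}
Let $\bar f_r$ be the mean value of $f$ in $B_r$. Then $g'(r)=f(r)-\frac{n-1}n\bar f_r$, so the stability condition in \cite[Theorem 1.1(2)]{HLL} says that $g'(R)\ge0$. If $f$ is positive and log-concave, for instance a Gaussian, then $\bar f_r/f(r)$ is nondecreasing. In that case $g'(R)\ge0$ is equivalent to optimality of $B_R$ for all $m$. In general it is not. If $f$ is a positive constant plus a high and narrow peak of small mass at the origin, then $B_R$ is stable for every $m$, but it is not optimal for large $m$.
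\end{remark}

\begin{remark}\label{decay}
The decay assumption in \eqref{hyp} cannot simply be dropped. Let $f$ be continuous with $0\le f<1$ and $f\to1$ at infinity. Moving a ball to infinity shows that the infimum of $E_m(\cdot)$ is at most the optimal value for the constant source $1$. On any bounded set we have $f\le1-\epsilon$ for some $\epsilon>0$, so by \eqref{lower} its energy is strictly larger than that value. Hence there is no minimizer.
\end{remark}

\end{document}
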